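\documentclass[reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate, mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\aff}{\mathrm{aff}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

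\begin{document}

\title[Sharp orthonormal restriction for curves]{Sharp orthonormal Fourier restriction for space curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Cuenin--Denson--Hickman on Fourier restriction to non-degenerate curves for orthonormal systems, in all dimensions and including the endpoint. Moreover, we determine the optimal bound, up to constants, for every sequence of coefficients. It is a Lorentz norm, smaller than the conjectured $\ell^r$ norm. The same bound holds for curves of finite type in the sharp range of exponents and, at the endpoint, uniformly for polynomial curves with affine arclength measure. The main ingredient is a scale-invariant pointwise inequality which takes the place of the Bourgain--Guth induction.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Orthonormal Fourier restriction for space curves}
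Throughout, $n \geq 2$. The \textit{torsion} of a smooth curve $\gamma \colon [-2,2] \to \R^n$ is the function
\begin{equation*}
 L_\gamma(t) \coloneqq \det\big(\gamma^{(1)}(t) \, \cdots \, \gamma^{(n)}(t)\big),
\end{equation*}
and $\gamma$ is \textit{non-degenerate} if $L_\gamma$ has no zeros. For a fixed non-zero cutoff $\alpha \in C_c^\infty(\R)$ with $\alpha \geq 0$ and $\supp \alpha \subseteq [-1,1]$, we study the \textit{Fourier extension operator}
\begin{equation*}
 \cE_\gamma g(x) \coloneqq \int_\R e^{2\pi i x \cdot \gamma(t)} g(t)\alpha(t)\,\ud t, \qquad x \in \R^n.
\end{equation*}
By work of Prestini~\cite{Prestini}, Christ~\cite{Christ} and Drury~\cite{Drury}, the Lebesgue space bounds for $\cE_\gamma$ are well understood when $\gamma$ is non-degenerate. In particular, $\cE_\gamma$ maps $L^2(\R)$ to $L^q(\R^n)$ precisely when
\begin{equation*}
 q \geq q_n \coloneqq n(n+1).
\end{equation*}

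Strichartz and restriction estimates for orthonormal systems were introduced by Frank--Lewin--Lieb--Seiringer~\cite{FLLS} and Frank--Sabin~\cite{FS}. Cuenin, Denson and Hickman recently took up the case of curves and proposed the following.\footnote{The notation $A \lesssim_\theta B$ means that $A \leq CB$, where $C$ is determined by $n$ and the parameters $\theta$. We write $A \sim_\theta B$ when also $B \lesssim_\theta A$.}

\begin{conjecture}[{\cite[Conjecture 1.2]{CDH1}}]\label{conj: CDH}
Suppose $\gamma$ is smooth and non-degenerate, $q_n \leq q \leq \infty$ and $1 \leq r \leq q/2n$. Then every finite or countable orthonormal system $(g_j)$ in $L^2(\R)$ satisfies
\begin{equation}\label{eq: conj}
 \Big\| \sum_j \nu_j |\cE_\gamma g_j|^2 \Big\|_{L^{q/2}(\R^n)} \lesssim_{\gamma,\alpha} \|\nu\|_{\ell^r}
\end{equation}
for all complex sequences $\nu = (\nu_j)$.
\end{conjecture}

The planar case is contained in \cite{FS}. For $n \geq 3$, it is shown in \cite{CDH1} that \eqref{eq: conj} holds when $q > q_n$ and $r < 2q/q_n$, and that the conjectured range cannot be enlarged. This leaves the endpoints open for $n = 3$, and an open set of exponents for $n \geq 4$. In \cite{CDH2}, the same authors prove the inequality for $q > q_n$ and $r \leq q/2n$ in the special case where the $g_j$ are direction-separated wave packets of a common scale.

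Our main result settles the conjecture and identifies the best possible right-hand side. Let $(\nu_j^*)_{j \geq 1}$ denote the non-increasing rearrangement of $(|\nu_j|)$, so that the Lorentz norm with indices $q/2n$ and $q/2$ is
\begin{equation*}
 \|\nu\|_{\ell^{q/2n,\,q/2}} \coloneqq \Big( \sum_{j \geq 1} j^{n-1} (\nu_j^*)^{q/2} \Big)^{2/q}.
\end{equation*}

\begin{theorem}\label{thm: main}
Suppose $\gamma \colon [-2,2] \to \R^n$ is smooth and non-degenerate, and $q_n \leq q < \infty$. Then
\begin{equation}\label{eq: main}
 \Big\| \sum_j \nu_j |\cE_\gamma g_j|^2 \Big\|_{L^{q/2}(\R^n)} \lesssim_{\gamma,\alpha,q} \|\nu\|_{\ell^{q/2n,\,q/2}}
\end{equation}
for every finite or countable orthonormal system $(g_j)$ in $L^2(\R)$ and all complex sequences $\nu$. If $(g_j)$ is the Haar basis of $L^2([-1,1])$, then the reverse inequality holds for all sequences $\nu_1 \geq \nu_2 \geq \cdots \geq 0$.
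\end{theorem}

Thus, for each individual sequence $\nu \geq 0$, the supremum of the left-hand side of \eqref{eq: main} over all orthonormal systems is comparable to the right-hand side. With $r \coloneqq q/2n$, we have $j(\nu_j^*)^r \leq \|\nu\|_{\ell^r}^r$ for every $j$, and so
\begin{equation}\label{eq: nesting}
 \|\nu\|_{\ell^{q/2n,\,q/2}} \leq \|\nu\|_{\ell^{q/2n}}.
\end{equation}
The example $\nu_j = (j \log(j+1))^{-1/r}$ shows that the two norms are not equivalent.

\begin{corollary}\label{cor: conj}
Conjecture~\ref{conj: CDH} is true for all $n \geq 2$.
\end{corollary}

In particular, the wave packet estimate of \cite{CDH2} holds for arbitrary orthonormal systems, and also at $q = q_n$.

\begin{remark}
Lorentz norms of the coefficients already appear in the Strichartz theory of Bez--Hong--Lee--Nakamura--Sawano~\cite{BHLNS}. For the parabola, \eqref{eq: main} can alternatively be reached by real interpolation of the mixed-norm estimates in \cite{FS}, and we do not claim that case as new.
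\end{remark}

\subsection{Degenerate curves}
The non-degeneracy hypothesis can be removed. Zeros of the torsion raise the critical value of $q$, but they have no effect on the dependence on the coefficients.

\begin{theorem}\label{thm: finite type}
Let $\gamma \colon [-2,2] \to \R^n$ be smooth and $k \in \N_0$.
\begin{enumerate}[\normalfont i)]
 \item If $L_\gamma$ vanishes to order at most $k$ at each point of $\supp\alpha$, then both conclusions of Theorem~\ref{thm: main} hold for $q_n + 2k \leq q < \infty$.
 \item If $L_\gamma$ vanishes to order at least $k$ at a point where $\alpha > 0$, and $q < q_n + 2k$, then $\cE_\gamma$ is not bounded from $L^2(\R)$ to $L^q(\R^n)$.
\end{enumerate}
\end{theorem}

Part ii) is the familiar Knapp obstruction. For restriction to degenerate curves in the case of one function, see \cite{Christ, DrM, DeM}.

Alternatively, one may compensate for the zeros of $L_\gamma$ by using the affine arclength measure $w_\gamma\,\ud t$, where $w_\gamma \coloneqq |L_\gamma|^{2/q_n}$. For a polynomial curve $\gamma \colon \R \to \R^n$, set
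\begin{equation*}
 \cE_\gamma^{\aff} g(x) \coloneqq \int_\R e^{2\pi i x \cdot \gamma(t)} g(t) w_\gamma(t)\,\ud t.
\end{equation*}
Initially defined for compactly supported $g$, this operator extends to a bounded map from $L^2(w_\gamma\,\ud t)$ to $L^{q_n}(\R^n)$ by a theorem of Dendrinos--Wright~\cite{DW}. See Stovall~\cite{Stovall} for the full range of Lebesgue space estimates.

\begin{theorem}\label{thm: polynomial}
Let $\gamma \colon \R \to \R^n$ be a polynomial of degree at most $N$ with $L_\gamma \not\equiv 0$. Then
\begin{equation}\label{eq: polynomial}
 \Big\| \sum_j \nu_j |\cE_\gamma^{\aff} g_j|^2 \Big\|_{L^{q_n/2}(\R^n)} \lesssim_N \|\nu\|_{\ell^{(n+1)/2,\,q_n/2}}
\end{equation}
for every orthonormal system $(g_j)$ in $L^2(w_\gamma\,\ud t)$ and all complex sequences $\nu$. There is one such system for which the reverse inequality holds for all $\nu_1 \geq \nu_2 \geq \cdots \geq 0$, again with a constant depending only on $n$ and $N$.
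\end{theorem}

\subsection{Methodology}
The argument of \cite{CDH1} passes by duality to Hilbert--Schmidt bounds, which do not reach the critical exponent $r = (n+1)/2$ once $n \geq 4$. We work instead with the sum $\sum_j \nu_j|\cE_\gamma g_j|^2$ itself, and use two classical estimates. One is Bessel's inequality. The other is the $n$-linear $L^2$ estimate for separated arcs, which underlies \cite{Prestini, Christ, Drury}.

The difficulty is to pass from multilinear to linear estimates. The broad/narrow method of Bourgain--Guth~\cite{BG} was adapted to curves by Ham--Lee~\cite{HL}, and is used in \cite{CDH2} to bound sums of characteristic functions of plates. Our argument is closest to these works. However, that method loses a constant at each step of an induction on scales, and at $q = q_n$ rescaling provides no gain to absorb the loss.

We replace the induction with Lemma~\ref{lem: pointwise}. For each point $x$, it selects $n$ separated dyadic intervals, possibly of different lengths, which all contribute substantially at $x$. The loss is an arbitrarily small power of the eccentricity of this configuration, and is independent of its size. The multilinear estimate gains a fixed power of the same quantity.

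The proof of the lemma first cuts the domain according to the values of an indefinite integral, in the spirit of Christ--Kiselev~\cite{CK}, and then applies a Whitney decomposition (compare \cite{TVV}). Multilinear estimates with a gain between different scales also play a central role in \cite{Stovall}.

\section{Reduction to a model estimate}\label{sec: reduction}

In this section we deduce all the upper bounds stated above from a single proposition. The proposition is proved in \S\ref{sec: model}, and the lower bounds in \S\ref{sec: lower}.

\subsection{The model estimate}
Write $s_n \coloneqq q_n/2$ and, for $t = (t_1,\dots,t_n)$,
\begin{equation*}
 J_\gamma(t) \coloneqq \det\big(\gamma'(t_1) \, \cdots \, \gamma'(t_n)\big), \qquad V(t) \coloneqq \prod_{1 \leq i < l \leq n} (t_l - t_i).
\end{equation*}

\begin{proposition}\label{prop: model}
Let $\beta \geq 0$, $s_n \leq s < \infty$ and $\kappa > 0$, and put $k \coloneqq (1+\beta)s - s_n$. Let $U \subset (0,\infty)$ be a bounded open interval and suppose $\gamma \in C^1(U;\R^n)$ satisfies
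\begin{equation}\label{eq: geometric}
 |J_\gamma(t)| \geq \kappa\, |V(t)| \prod_{i=1}^n t_i^{k/n} \qquad \textrm{for all $t \in U^n$.}
\end{equation}
Given a measurable function $a$ with $|a(t)|^2 \leq t^\beta$ on $U$, define
\begin{equation*}
 E_I g(x) \coloneqq \int_I e^{2\pi i x \cdot \gamma(t)} g(t) a(t)\,\ud t \qquad \textrm{for intervals $I \subseteq U$.}
\end{equation*}
If $g_1,\dots,g_M$ are orthonormal in $L^2(\R)$ and $\nu_1 \geq \cdots \geq \nu_M > 0$, then
\begin{equation*}
 \int_{\R^n} \Big( \sum_{j=1}^M \nu_j |E_U g_j(x)|^2 \Big)^s\,\ud x \lesssim_{s,\beta} \kappa^{-1} \sum_{j=1}^M j^{n-1}\nu_j^s.
\end{equation*}
\end{proposition}

We make two reductions when applying this. By the triangle inequality and monotone convergence, it is enough to prove \eqref{eq: main} and \eqref{eq: polynomial} for finite systems with $\nu_1 \geq \cdots \geq \nu_M > 0$. Since $z \mapsto (\sum_j \nu_j|z_j|^2)^{1/2}$ is then a norm on $\C^M$, we may split the $t$-integral into boundedly many intervals and treat each separately. On each interval we are free to translate and reflect the parameter.

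\subsection{Curves of finite type}
Inequalities such as \eqref{eq: geometric} near a point of finite type go back to Drury--Marshall~\cite{DrM} and Dendrinos--M\"uller~\cite{DeM}. We include a proof of the version needed here.

\begin{lemma}\label{lem: normal form}
If $\gamma$ is smooth near $0$, then one of the following holds.
\begin{enumerate}[\normalfont a)]
 \item For some $v \in \R^n \setminus \{0\}$, the function $v \cdot \gamma'$ vanishes to infinite order at $0$. In this case so does $L_\gamma$.
 \item In suitable linear coordinates, $\gamma_i'(t) = t^{m_i}\phi_i(t)$ for integers $0 \leq m_1 < \cdots < m_n$ and smooth functions $\phi_i$ with $\phi_i(0) > 0$. In this case $L_\gamma$ vanishes at $0$ to order exactly
 \[ k_0 \coloneqq \sum_{i=1}^n m_i - \frac{n(n-1)}{2}, \]
 and there is some $0 < \delta \leq 1$ such that $|J_\gamma(t)| \gtrsim_\gamma |V(t)|\prod_i t_i^{k_0/n}$ on $(0,\delta)^n$.
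\end{enumerate}
\end{lemma}

\begin{proof}
Linear changes of coordinates multiply $L_\gamma$ and $J_\gamma$ by a non-zero constant. Suppose the Taylor series of $\gamma_1',\dots,\gamma_n'$ are linearly dependent. Then a vector $v$ as in a) exists. Taking $x \mapsto v \cdot x$ as a coordinate, an entire row of the determinant $L_\gamma$ vanishes to infinite order. If the series are independent, then Gaussian elimination gives the form in b).

Let $f_i(t) \coloneqq t^{m_i}\phi_i(t)$. We claim that, for small $\delta$,
\begin{equation}\label{eq: comparison}
 \det\big(f_i(t_l)\big)_{i,l=1}^n \sim_\gamma \det\big(t_l^{m_i}\big)_{i,l=1}^n > 0 \qquad \textrm{for $0 < t_1 < \cdots < t_n < \delta$.}
\end{equation}
We induct on the size of the determinant, the $1 \times 1$ case being clear. Dividing each column by its first entry and subtracting consecutive columns gives
\begin{equation*}
 \det\big(f_i(t_l)\big) = \prod_{l=1}^n f_1(t_l) \int_{[t_1,t_2] \times \cdots \times [t_{n-1},t_n]} \det\big( (f_{i+1}/f_1)'(u_l) \big)_{i,l=1}^{n-1}\,\ud u.
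\end{equation*}
Each $(f_{i+1}/f_1)'$ equals $t^{m_{i+1}-m_1-1}$ times a smooth function which is positive at $0$. By induction, the integrand is positive and comparable to the one obtained when all $\phi_i \equiv 1$. This proves \eqref{eq: comparison}.

Now $\det(t_l^{m_i}) = V(t)S(t)$, where $S$ is a Schur polynomial. It is non-zero, symmetric and homogeneous of degree $k_0$, with non-negative integer coefficients \cite[Chapter I, \S3 and \S5]{Macdonald}. For $t \in (0,\infty)^n$, it therefore dominates each of the $n!$ permutations of some monomial of degree $k_0$, and hence their geometric mean $\prod_i t_i^{k_0/n}$. This gives the bound for $J_\gamma$.

Finally, as $t \to (u,\dots,u)$, the quotient $J_\gamma(t)/V(t)$ tends to $L_\gamma(u)/\prod_{i<n} i!$. Thus \eqref{eq: comparison} yields $|L_\gamma(u)| \sim_\gamma u^{k_0}$ for $0 < u < \delta$.
\end{proof}

\begin{proof}[Proof (of the upper bounds in Theorems~\ref{thm: main} and~\ref{thm: finite type}, assuming Proposition~\ref{prop: model})]
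Theorem~\ref{thm: main} is the case $k = 0$ of Theorem~\ref{thm: finite type} i), so we consider the latter. Let $s \coloneqq q/2 \geq s_n + k$. For each $t_0 \in \supp\alpha$, case b) of Lemma~\ref{lem: normal form} applies to both curves $t \mapsto \gamma(t_0 \pm t)$, with $k_0 \leq k \leq s - s_n$. By compactness and the reductions above, we may assume that the integration is over an open interval $U \subseteq (0,1)$ on which
\begin{equation*}
 |J_\gamma(t)| \gtrsim_\gamma |V(t)|\prod_{i=1}^n t_i^{k_0/n} \geq |V(t)|\prod_{i=1}^n t_i^{(s-s_n)/n}.
\end{equation*}
Proposition~\ref{prop: model}, with $\beta = 0$ and $a = \alpha/\|\alpha\|_\infty$, now gives \eqref{eq: main}.
\end{proof}

\begin{proof}[Proof (of Corollary~\ref{cor: conj})]
Fix $(g_j)$ and consider the linear map $\nu \mapsto \sum_j \nu_j|\cE_\gamma g_j|^2$. By \eqref{eq: main} and \eqref{eq: nesting}, it maps $\ell^{(n+1)/2}$ to $L^{q_n/2}$ with norm $\lesssim_{\gamma,\alpha} 1$. By Bessel's inequality, it maps $\ell^\infty$ to $L^\infty$ with norm at most $\|\alpha\|_2^2$. The Riesz--Thorin theorem gives \eqref{eq: conj} for $r = q/2n$, with a constant independent of $q$. Smaller values of $r$ follow at once.
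\end{proof}

\subsection{Polynomial curves}
Here the geometric input is the following result of Dendrinos--Wright~\cite{DW}, in the form recorded in \cite[Lemma 3.1]{Stovall}.

\begin{theorem}[Dendrinos--Wright]\label{thm: DW}
Let $\gamma \colon \R \to \R^n$ be a polynomial of degree at most $N$ with $L_\gamma \not\equiv 0$. Then $\R$ can be partitioned into $\lesssim_N 1$ intervals $I$ with the following property. There exist $A > 0$, an integer $0 \leq k \leq nN$ and a real number $b$ outside the interior of $I$ such that
\begin{equation*}
 |L_\gamma(u)| \sim_N A|u-b|^k \qquad \textrm{and} \qquad |J_\gamma(t)| \gtrsim_N |V(t)|\prod_{i=1}^n |L_\gamma(t_i)|^{1/n}
\end{equation*}
for all $u \in I$ and $t \in I^n$.
\end{theorem}

\begin{proof}[Proof (of \eqref{eq: polynomial}, assuming Proposition~\ref{prop: model})]
For $g \in L^2(w_\gamma\,\ud t)$, the functions $\cE^{\aff}_\gamma(\chi_{[-R,R]}g)$ converge to $\cE^{\aff}_\gamma g$ in $L^{q_n}$ as $R \to \infty$. It is therefore enough to prove a uniform bound when the integration is over a bounded open subinterval $U$ of one of the intervals in Theorem~\ref{thm: DW}. After a translation and reflection, $b = 0$ and $U \subset (0,\infty)$.

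Take $s \coloneqq s_n$ and $\beta \coloneqq k/s_n$, so that $(1+\beta)s - s_n = k$. Then \eqref{eq: geometric} holds with $\kappa \sim_N A$, and $w_\gamma(t) \leq C_N A^{1/s_n} t^\beta$ on $U$. Apply Proposition~\ref{prop: model} to the functions $w_\gamma^{1/2}g_j$, which are orthonormal in $L^2(\R)$, with
\[ a \coloneqq \big(C_N^{-1}A^{-1/s_n}w_\gamma\big)^{1/2}. \]
The normalisation of $a$ contributes a factor $C_N^{s_n}A$ to the integral, and $C_N^{s_n}A\kappa^{-1} \lesssim_N 1$.
\end{proof}

\section{The proof of the model estimate}\label{sec: model}

We now prove Proposition~\ref{prop: model}, whose notation and hypotheses are in force for the whole section. Implicit constants may depend on $n$, $s$ and $\beta$. We set
\begin{equation*}
 r \coloneqq \frac{s}{n} \geq \frac{n+1}{2}, \qquad \mu(I) \coloneqq \int_I t^\beta\,\ud t, \qquad \rho_I(x) \coloneqq \sum_{j=1}^M \nu_j|E_I g_j(x)|^2.
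\end{equation*}

\subsection{Preliminaries}
A \textit{dyadic interval} is one of the form $[2^m p, 2^m(p+1))$ with $m,p \in \Z$. We write $I^*$ for the open interval with the same centre as $I$ and three times its length.

\begin{definition}
A tuple $\bI = (I_1,\dots,I_n)$ of dyadic intervals is \textit{admissible} if $I_1^*,\dots,I_n^*$ are pairwise disjoint subsets of $U$. Let $\cA$ denote the countable set of admissible tuples. For $\bI \in \cA$, put $\ell_i \coloneqq |I_i|$ and $d_{il} \coloneqq \dist(I_i,I_l)$, and define
\begin{equation*}
 \Delta(\bI) \coloneqq \frac{\diam(I_1 \cup \cdots \cup I_n)}{\min_i \ell_i}, \qquad \Theta(\bI) \coloneqq \prod_{1 \leq i < l \leq n} \frac{(\ell_i\ell_l)^{1/2}}{d_{il}}.
\end{equation*}
We call $\Delta(\bI)$ the \textit{eccentricity} of $\bI$.
\end{definition}

We identify $\bI$ with the box $I_1 \times \cdots \times I_n$. If $\bI \in \cA$, $t \in \bI$ and $i \neq l$, then
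\begin{equation}\label{eq: separation}
 \ell_i + \ell_l \leq d_{il} \leq |t_i - t_l| \leq 2d_{il}.
\end{equation}
Since $I_i^* \subset (0,\infty)$, we also have $\inf I_i \geq \ell_i$. Consequently,
\begin{equation}\label{eq: mu}
 \ell_i \leq t_i \qquad \textrm{and} \qquad \mu(I_i) \sim t_i^\beta \ell_i.
\end{equation}

\begin{lemma}\label{lem: tuples}
For all $\bI \in \cA$ and $1 \leq i,l \leq n$, we have
\begin{equation}\label{eq: eccentricity}
 \Theta(\bI) \leq 2\Delta(\bI)^{-1/2} \qquad \textrm{and} \qquad \mu(I_i) \lesssim \Delta(\bI)^{1+\beta}\mu(I_l).
\end{equation}
Furthermore,
\begin{equation}\label{eq: summation}
 \sum_{\bI \in \cA} \Theta(\bI)^{1/2}\chi_{\bI}(t) \lesssim 1 \qquad \textrm{for all $t \in \R^n$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $I_i$ be a shortest interval of $\bI$, and choose $l \neq i$ to maximise $d_{il}$. By \eqref{eq: separation}, all the intervals lie within $2d_{il}$ of any point of $I_i$, so $\Delta(\bI) \leq 4d_{il}/\ell_i$. The factor of $\Theta(\bI)$ belonging to the pair $\{i,l\}$ is thus at most $(\ell_i/d_{il})^{1/2} \leq 2\Delta(\bI)^{-1/2}$. The other factors are at most $1$, which proves the first inequality.

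For arbitrary $i,l$ and $t \in \bI$, we have $\ell_i/\ell_l \leq \Delta(\bI)$ and
\[ t_i/t_l \leq 1 + |t_i - t_l|/\ell_l \leq 2\Delta(\bI). \]
The second inequality now follows from \eqref{eq: mu}.

For \eqref{eq: summation}, we may assume that the $t_i$ are distinct. Put $e_i \coloneqq \min_{l \neq i}|t_i - t_l|$. If $t \in \bI$, then \eqref{eq: separation} gives $\ell_i \leq e_i$ and $2d_{il} \geq (e_ie_l)^{1/2}$. Hence
\begin{equation*}
 \Theta(\bI) \lesssim \prod_{i=1}^n (\ell_i/e_i)^{(n-1)/2}.
\end{equation*}
A tuple containing $t$ is determined by the dyadic numbers $\ell_1,\dots,\ell_n$. The sum in \eqref{eq: summation} is therefore bounded by a product of $n$ geometric series, each of size $\lesssim 1$.
\end{proof}

\subsection{A pointwise reduction to admissible tuples}
The next lemma is the key step. It makes no reference to the curve.

\begin{lemma}\label{lem: pointwise}
Let $\varepsilon > 0$ and $f \in L^1(U;\C^M)$. There exists $\bI \in \cA$ such that
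\begin{equation*}
 \Big|\int_U f\Big| \leq C_{n,\varepsilon}\,\Delta(\bI)^\varepsilon \min_{1 \leq i \leq n} \Big|\int_{I_i} f\Big|.
\end{equation*}
Here $|\cdot|$ is the Euclidean norm, and $C_{n,\varepsilon}$ depends only on $n$ and $\varepsilon$.
\end{lemma}

\begin{proof}
We may assume that $|\int_U f| = n+2$.\medskip

\noindent\textit{Step 1: Selecting $n$ intervals.} The function $F(u) \coloneqq |\int_{U \cap (-\infty,u)} f|$ is continuous on $\overline{U}$, and takes the values $0$ and $n+2$ at the two endpoints. For $0 \leq p \leq n+2$, let $u_p$ be the first point of $\overline{U}$ at which $F = p$. Then $u_0 < \cdots < u_{n+2}$, and each of the $n+2$ intervals $Q = (u_{p-1},u_p)$ satisfies $|\int_Q f| \geq 1$.

Let $Q_1$ be a shortest one, and put $\sigma \coloneqq |Q_1|$. At most two of the others are adjacent to $Q_1$, so we can choose $n-1$ further intervals $Q_2,\dots,Q_n$ which are not. One of the original intervals lies between $Q_1$ and $Q_2$, whence
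\begin{equation}\label{eq: gap}
 |Q_1| = \sigma \leq \dist(Q_1,Q_2).
\end{equation}

\noindent\textit{Step 2: Whitney decomposition.} Let $\cW_i$ be the collection of maximal dyadic intervals $I$ with $I^* \subseteq Q_i$. These partition $Q_i$. If $I \in \cW_i$ has parent $P$, then $P^*$ contains both $I$ and an endpoint of $Q_i$, and has length $6|I|$. It follows that $\cW_i$ contains at most $12$ intervals of each length. Therefore
\begin{equation*}
 \sum_{I \in \cW_i} c(I) \lesssim_\varepsilon 1, \qquad \textrm{where} \qquad c(I) \coloneqq \min\Big\{\frac{|I|}{\sigma}, \frac{\sigma}{|I|}\Big\}^\varepsilon.
\end{equation*}
On the other hand, $\sum_{I \in \cW_i}|\int_I f| \geq |\int_{Q_i} f| \geq 1$. Comparing the two sums, we find $I_i \in \cW_i$ with
\begin{equation}\label{eq: selected}
 \Big|\int_{I_i} f\Big| \gtrsim_\varepsilon c(I_i).
\end{equation}

\noindent\textit{Step 3: Conclusion.} The tuple $\bI \coloneqq (I_1,\dots,I_n)$ is admissible, since the $Q_i$ are disjoint. By \eqref{eq: gap}, we have $|I_1| \leq \sigma \leq \dist(I_1,I_2)$. Thus $\sigma$, like each $|I_i|$, lies between $\min_l |I_l|$ and $\diam(I_1 \cup \cdots \cup I_n)$. Hence $c(I_i) \geq \Delta(\bI)^{-\varepsilon}$ for every $i$, and the lemma follows from \eqref{eq: selected}.
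\end{proof}

\subsection{Multilinear estimates}
The following injectivity property is classical; see Steinig~\cite{Steinig} and \cite[\S3]{DrM}. We recall the argument for completeness.

\begin{lemma}\label{lem: injective}
The map $\Phi(t) \coloneqq \gamma(t_1) + \cdots + \gamma(t_n)$ is injective on the set $\Omega \coloneqq \{t \in U^n : t_1 < \cdots < t_n\}$.
\end{lemma}

\begin{proof}
By \eqref{eq: geometric}, $J_\gamma$ has a constant non-zero sign on the connected set $\Omega$. Given distinct $t,t' \in \Omega$, write
\begin{equation*}
 \Phi(t') - \Phi(t) = \int_U \gamma'(u)\psi(u)\,\ud u, \qquad \psi \coloneqq \sum_{i=1}^n \big(\chi_{[t_i,\infty)} - \chi_{[t_i',\infty)}\big).
\end{equation*}
Here $\psi$ is a non-zero, integer-valued step function with compact support in $U$ and total variation at most $2n$. Each maximal interval on which $\psi > 0$, or on which $\psi < 0$, accounts for at least $2$ of this variation. So there are at most $n$ such intervals.

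Subdividing if necessary, we partition $\{\psi \neq 0\}$ into exactly $n$ intervals $B_1,\dots,B_n$ of positive length, listed from left to right, on each of which $\psi$ has constant sign. The vectors $v_i \coloneqq \int_{B_i}\gamma'\psi$ satisfy
\begin{equation*}
 \det(v_1 \, \cdots \, v_n) = \int_{B_1 \times \cdots \times B_n} J_\gamma(u)\prod_{i=1}^n \psi(u_i)\,\ud u \neq 0.
\end{equation*}
In particular, $\Phi(t') - \Phi(t) = v_1 + \cdots + v_n \neq 0$.
\end{proof}

\begin{lemma}\label{lem: L2}
For $\bI \in \cA$ and $f_1,\dots,f_n \in L^2(\R)$, we have
\begin{equation*}
 \int_{\R^n}\prod_{i=1}^n |E_{I_i}f_i(x)|^2\,\ud x \lesssim \kappa^{-1}\Theta(\bI)\prod_{i=1}^n \mu(I_i)^{1-r}\|f_i\|_{L^2(I_i)}^2.
\end{equation*}
\end{lemma}

\begin{proof}
After a permutation of the coordinates, $\bI \subseteq \Omega$. Thus $\Phi$ is injective on $\bI$, with non-vanishing Jacobian $J_\gamma$. Changing variables to $\xi = \Phi(t)$, applying Plancherel's theorem and changing back, we obtain
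\begin{equation}\label{eq: Plancherel}
 \int_{\R^n}\prod_{i=1}^n |E_{I_i}f_i(x)|^2\,\ud x = \int_{\bI} \frac{\prod_{i=1}^n |f_i(t_i)a(t_i)|^2}{|J_\gamma(t)|}\,\ud t.
\end{equation}
Recall that $k/n = (1+\beta)r - (n+1)/2$ and $r \geq (n+1)/2$. For $t \in \bI$, \eqref{eq: mu} gives
\begin{equation*}
 t_i^{\beta - k/n} = t_i^{\beta(1-r)}\, t_i^{(n+1)/2 - r} \leq t_i^{\beta(1-r)}\,\ell_i^{(n+1)/2 - r} \sim \mu(I_i)^{1-r}\ell_i^{(n-1)/2}.
\end{equation*}
Moreover, $|V(t)|^{-1}\prod_i \ell_i^{(n-1)/2} \leq \Theta(\bI)$. By \eqref{eq: geometric} and the bound on $a$, it follows that
\begin{equation*}
 \frac{\prod_i |a(t_i)|^2}{|J_\gamma(t)|} \lesssim \kappa^{-1}\Theta(\bI)\prod_{i=1}^n \mu(I_i)^{1-r}.
\end{equation*}
Inserting this into \eqref{eq: Plancherel} finishes the proof.
\end{proof}

We next bring in the orthogonality. Put $\theta \coloneqq 1/(8(1+\beta))$ and, for $\bj = (j_1,\dots,j_n) \in \{1,\dots,M\}^n$, define
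\begin{equation*}
 \omega(\bj) \coloneqq \Big(\frac{\min_i \nu_{j_i}}{\max_i \nu_{j_i}}\Big)^\theta \prod_{i=1}^n \nu_{j_i}^r.
\end{equation*}
The first factor is responsible for the improvement from $\ell^r$ to the Lorentz norm.

\begin{proposition}\label{prop: multilinear}
For every $\bI \in \cA$, we have
\begin{equation*}
 \int_{\R^n} \min_{1 \leq i \leq n}\rho_{I_i}(x)^s\,\ud x \lesssim \kappa^{-1}\Theta(\bI)\Delta(\bI)^{1/8}\sum_{\bj}\omega(\bj)\prod_{i=1}^n \|g_{j_i}\|_{L^2(I_i)}^2.
\end{equation*}
\end{proposition}

\begin{proof}
Write $\mu_i \coloneqq \mu(I_i)$. By Bessel's inequality,
\begin{equation*}
 \sum_{j=1}^M |E_{I_i}g_j(x)|^2 \leq \int_{I_i}|a|^2 \leq \mu_i \qquad \textrm{for all $x \in \R^n$.}
\end{equation*}
Given $\lambda > 0$, the indices $j$ with $\nu_j\mu_i \leq \lambda/2$ therefore contribute at most $\lambda/2$ to $\rho_{I_i}(x)$. Hence, if $\min_i \rho_{I_i}(x) > \lambda$, then
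\begin{equation*}
 \prod_{i=1}^n \Big( \sum_{j :\, \nu_j\mu_i > \lambda/2} \nu_j|E_{I_i}g_j(x)|^2 \Big) > (\lambda/2)^n.
\end{equation*}
Let $y(\bj) \coloneqq \min_i \nu_{j_i}\mu_i$. Expanding the product and using Chebyshev's inequality and Lemma~\ref{lem: L2}, we get
\begin{equation*}
 \big|\{\min_i \rho_{I_i} > \lambda\}\big| \lesssim \kappa^{-1}\Theta(\bI)\lambda^{-n}\sum_{\bj :\, \lambda < 2y(\bj)} \prod_{i=1}^n \nu_{j_i}\mu_i^{1-r}\|g_{j_i}\|_{L^2(I_i)}^2.
\end{equation*}
We multiply by $s\lambda^{s-1}$ and integrate over $\lambda > 0$. Since $s - n = n(r-1) > 0$, the result is
\begin{equation}\label{eq: integrated}
 \int_{\R^n}\min_i \rho_{I_i}^s \lesssim \kappa^{-1}\Theta(\bI)\sum_{\bj}\prod_{i=1}^n \Big(\frac{y(\bj)}{\nu_{j_i}\mu_i}\Big)^{r-1}\nu_{j_i}^r\|g_{j_i}\|_{L^2(I_i)}^2.
\end{equation}

Each ratio $y(\bj)/(\nu_{j_i}\mu_i)$ is at most $1$, and $r - 1 \geq 1/2 \geq \theta$. Keeping only the smallest ratio and using \eqref{eq: eccentricity},
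\begin{equation*}
 \prod_{i=1}^n \Big(\frac{y(\bj)}{\nu_{j_i}\mu_i}\Big)^{r-1} \leq \Big(\frac{\min_i \nu_{j_i}}{\max_i \nu_{j_i}} \cdot \frac{\max_i \mu_i}{\min_i \mu_i}\Big)^\theta \lesssim \Delta(\bI)^{1/8}\Big(\frac{\min_i \nu_{j_i}}{\max_i \nu_{j_i}}\Big)^\theta.
\end{equation*}
Together with \eqref{eq: integrated}, this is the desired bound.
\end{proof}

\subsection{Combining the estimates}

\begin{proof}[Proof (of Proposition~\ref{prop: model})]
Fix $x \in \R^n$ and apply Lemma~\ref{lem: pointwise}, with $\varepsilon = 1/(16s)$, to
\begin{equation*}
 f(t) \coloneqq e^{2\pi i x \cdot \gamma(t)}a(t)\big(\nu_j^{1/2}g_j(t)\big)_{j=1}^M.
\end{equation*}
Since $|\int_I f|^2 = \rho_I(x)$, this gives the pointwise bound
\begin{equation}\label{eq: pointwise}
 \rho_U(x)^s \lesssim \sum_{\bI \in \cA}\Delta(\bI)^{1/8}\min_{1 \leq i \leq n}\rho_{I_i}(x)^s.
\end{equation}
We integrate in $x$ and apply Proposition~\ref{prop: multilinear} to each term. By \eqref{eq: eccentricity}, we have $\Theta(\bI)\Delta(\bI)^{1/4} \lesssim \Theta(\bI)^{1/2}$, and so
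\begin{align*}
 \int_{\R^n}\rho_U^s &\lesssim \kappa^{-1}\sum_{\bj}\omega(\bj)\int_{\R^n}\Big(\sum_{\bI \in \cA}\Theta(\bI)^{1/2}\chi_{\bI}(t)\Big)\prod_{i=1}^n |g_{j_i}(t_i)|^2\,\ud t \\
 &\lesssim \kappa^{-1}\sum_{\bj}\omega(\bj).
\end{align*}
The last step uses \eqref{eq: summation} and $\|g_j\|_2 = 1$.

It remains to sum the weights. For $m \in \Z$, let
\[ \Lambda_m \coloneqq \{j : 2^m \leq \nu_j < 2^{m+1}\} \qquad \textrm{and} \qquad z_m \coloneqq 2^{mr}\#\Lambda_m. \]
Using the inequality $z_{m_1}\cdots z_{m_n} \leq \sum_i z_{m_i}^n$ and symmetry,
\begin{equation*}
 \sum_{\bj}\omega(\bj) \lesssim \sum_{m_1,\dots,m_n \in \Z} 2^{-\theta\max_{i,l}|m_i - m_l|}\, z_{m_1}\cdots z_{m_n} \lesssim \sum_{m \in \Z} z_m^n.
\end{equation*}
Any finite set $\Lambda$ of positive integers satisfies $(\#\Lambda)^n \leq n\sum_{j \in \Lambda}j^{n-1}$. Hence
\begin{equation*}
 z_m^n = 2^{ms}(\#\Lambda_m)^n \leq n\sum_{j \in \Lambda_m}j^{n-1}\nu_j^s,
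\end{equation*}
and summing over $m$ completes the proof.
\end{proof}

\section{Lower bounds}\label{sec: lower}

This section establishes the sharpness assertions in Theorems~\ref{thm: main}, \ref{thm: finite type} and~\ref{thm: polynomial}.

\subsection{Sharpness in the coefficients}
Let $(h_j)_{j \geq 1}$ be the Haar basis of $L^2([0,1])$ in its usual order. Thus $h_1,\dots,h_{2^m}$ span the functions which are constant on each dyadic interval of length $2^{-m}$. The following is a multi-scale version of the examples giving the necessary condition $r \leq q/2n$ in \cite{CDH1}.

\begin{lemma}\label{lem: Haar}
Suppose $\gamma \in C^1([0,1];\R^n)$ satisfies $|\gamma'| \leq B$, and $a \in L^2([0,1])$ is non-negative. Let $Eg(x) \coloneqq \int_0^1 e^{2\pi i x \cdot \gamma(t)}g(t)a(t)\,\ud t$. For $1 \leq s < \infty$ and $\nu_1 \geq \nu_2 \geq \cdots \geq 0$, we have
\begin{equation*}
 \int_{\R^n}\Big(\sum_{j \geq 1}\nu_j|Eh_j(x)|^2\Big)^s\,\ud x \gtrsim_s B^{-n}\|a\|_{L^1}^{2s}\sum_{j \geq 1}j^{n-1}\nu_j^s.
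\end{equation*}
\end{lemma}

\begin{proof}
Let $m \geq 0$, and let $I$ range over the dyadic subintervals of $[0,1)$ of length $2^{-m}$. The functions $2^{m/2}\chi_I$ form an orthonormal basis for the span of $h_1,\dots,h_{2^m}$. If $6B|x| \leq 2^m$, then $2\pi x \cdot \gamma$ varies by at most $\pi/3$ on each $I$. For such $x$,
\begin{equation*}
 \sum_{j \leq 2^m}|Eh_j(x)|^2 = 2^m\sum_I |E\chi_I(x)|^2 \geq \frac{2^m}{4}\sum_I\Big(\int_I a\Big)^2 \geq \frac{1}{4}\|a\|_{L^1}^2,
\end{equation*}
by the Cauchy--Schwarz inequality. Hence $\sum_j \nu_j|Eh_j|^2 \geq \nu_{2^m}\|a\|_{L^1}^2/4$ on the annulus $2^{m-1} < 6B|x| \leq 2^m$. These annuli are disjoint and have volume $\sim B^{-n}2^{mn}$. To conclude, note that
\[ \sum_{2^m \leq j < 2^{m+1}}j^{n-1}\nu_j^s \lesssim 2^{mn}\nu_{2^m}^s \]
and sum over $m$.
\end{proof}

\begin{proof}[Proof (of the reverse inequalities)]
For Theorem~\ref{thm: main} and Theorem~\ref{thm: finite type} i), apply Lemma~\ref{lem: Haar} to the curve $\gamma(2t-1)$ and the amplitude $\alpha(2t-1)$, with $s = q/2$.

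For Theorem~\ref{thm: polynomial}, take $g_j \coloneqq w_\gamma^{-1/2}h_j$, so that $\cE_\gamma^{\aff}g_j = Eh_j$ with $a = w_\gamma^{1/2}$. If $T \in \mathrm{GL}_n(\R)$, then $w_{T\gamma} = |\det T|^{1/s_n}w_\gamma$. A change of variables in $x$ then shows that the left-hand side of \eqref{eq: polynomial}, for this choice of system, is the same for $\gamma$ and $T\gamma$. Since $L_\gamma \not\equiv 0$, the components of $\gamma'$ are linearly independent. We may therefore assume that they are orthonormal in $L^2([0,1])$.

The orthonormal $n$-tuples of real polynomials of degree less than $N$ form a compact set, and none of them has identically vanishing Wronskian. By continuity,
\[ \sup_{[0,1]}|\gamma'| \lesssim_N 1 \qquad \textrm{and} \qquad \int_0^1 w_\gamma^{1/2} \gtrsim_N 1. \]
Lemma~\ref{lem: Haar}, with $s = s_n$, gives the result.
\end{proof}

\subsection{\texorpdfstring{Sharpness in $q$}{Sharpness in q}}

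\begin{proof}[Proof (of Theorem~\ref{thm: finite type} ii))]
Translate the parameter so that the point in question is $0$. By Lemma~\ref{lem: normal form}, there are linear coordinates and positive integers $p_i$ such that, for small $t$,
\begin{equation*}
 |\gamma_i(t) - \gamma_i(0)| \lesssim_{\gamma,k} |t|^{p_i} \qquad \textrm{and} \qquad p_1 + \cdots + p_n \geq s_n + k.
\end{equation*}
Indeed, in case b) we take $p_i = m_i + 1$, and the sum is $s_n + k_0$. In case a) we take $\gamma_1 = v \cdot \gamma$ and $p_1 = s_n + k$, with the other $p_i$ equal to $1$.

For small $\delta > 0$, the unit vector $g \coloneqq \delta^{-1/2}\chi_{[0,\delta]}$ satisfies $|\cE_\gamma g| \gtrsim \delta^{1/2}$ on a parallelepiped of volume $\gtrsim \delta^{-s_n-k}$, with constants independent of $\delta$. Thus $\|\cE_\gamma g\|_q^q \gtrsim \delta^{q/2 - s_n - k}$. This is unbounded as $\delta \to 0$ when $q < q_n + 2k$.
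\end{proof}

\subsection{Comments and further results}
Lemma~\ref{lem: pointwise} may be applied on any open subinterval $Q \subseteq U$, and the tuple it produces is still admissible for $U$. So \eqref{eq: pointwise} holds with $\sup_Q \rho_Q(x)^s$ on the left. Consequently, \eqref{eq: main} and \eqref{eq: polynomial} have maximal versions. For instance, the sum in \eqref{eq: main} may be replaced by
\begin{equation*}
 \sup_Q \sum_j |\nu_j|\,|\cE_\gamma(\chi_Q g_j)(x)|^2,
\end{equation*}
where the supremum is over all intervals.

Finally, by the duality principle of Frank--Sabin \cite[Lemma 3]{FS}, the endpoint case of Corollary~\ref{cor: conj} is equivalent to the Schatten norm estimate
\begin{equation*}
 \big\| W\cE_\gamma\cE_\gamma^*\overline{W} \big\|_{\mathfrak{S}^{(n+1)/(n-1)}(L^2(\R^n))} \lesssim_{\gamma,\alpha} \|W\|_{L^{2p}(\R^n)}^2, \qquad \frac{1}{p} + \frac{2}{q_n} = 1,
\end{equation*}
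for non-degenerate $\gamma$. When $n \geq 4$ the Schatten exponent lies strictly between $1$ and $2$, which is the range singled out as the main difficulty in \cite{CDH1}.

\end{document}
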